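\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[part]
\newtheorem{Lemma}{Lemma}[part]
\newtheorem{Prop}{Proposition}[part]
\newtheorem{PropA}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}

\title[Mean field games of impulse control]{A short proof of existence and uniqueness for mean field games of impulse control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note is concerned with the system introduced by C.~Bertucci to describe mixed equilibria in mean field games of impulse control. We first bound the density of jumping particles in $L^2((0,T),H^1)$, independently of the jump rates, by a weighted energy inequality. We then deduce that the system has a solution, which is unique when the coupling is strictly monotone. Apart from one use of the Kakutani--Fan--Glicksberg theorem, the proof relies only on basic facts about the linear heat equation and Sobolev spaces.
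\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General introduction}
Mean field games (MFG) describe Nash equilibria among a continuum of identical agents. They go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. Without common noise, an equilibrium solves a system which couples a backward equation for the value function $u$ with a forward equation for the density $m$. Bertucci extended this description to optimal stopping \cite{B1} and then to impulse control \cite{B2}. The main result of \cite{B2} is that the MFG system of impulse control has a solution with
\[
u\in L^2((0,T),H^2(\Td))\cap H^1((0,T),L^2(\Td)),\qquad m\in L^2((0,T),H^1(\Td)),
\]
and that the solution is unique if the running cost is strictly monotone (Theorems 2.2 and 2.3 in the arXiv version). We give a shorter, self-contained proof of this result, which is restated as Theorems \ref{existence} and \ref{uniqueness} below. The statements of \cite{B2} on prescribed jump sets and on stationary problems are not needed for it, and we do not reprove them.

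We know of no proof of this result other than the original one. Among related works, \cite{B3} writes the stationary problem as a system of variational inequalities and approximates its solution, and \cite{BCG} studies games with impulse controls by a verification method. For optimal stopping, Bouveret, Dumitrescu and Tankov \cite{BDT} obtain equilibria as fixed points for a linear program on occupation measures; see also \cite{DLT}.

\subsection{Impulse control problems}
A player follows a Brownian motion with generator $\nu\Delta$ on the torus $\Td$ and pays a running cost $g$ until time $T$. At any moment the player may move from $x$ to $x+\xi$, where $\xi$ belongs to a finite set $K$, at the price $k(x,\xi)$. With
\[
P=-\partial_t-\nu\Delta,\qquad Mv(t,x)=\min_{\xi\in K}\{k(x,\xi)+v(t,x+\xi)\},
\]
the value function is described by the quasi-variational inequality (QVI)
\begin{equation}\label{qvi}
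\max(Pu-g,\;u-Mu)=0,\qquad u(T)=0 .
\end{equation}
The standard reference is \cite{BL}. In \cite{B2}, the existence and the $H^2$ regularity of $u$ are taken from this theory. We obtain them directly, by a penalization in which a whole chain of jumps may be performed at once. The penalty is then controlled by a linear differential inequality.

Penalizing \eqref{qvi} is classical, see for instance \cite{KMPZ,RZ}. So is the observation that no further jump is profitable after an optimal chain, and our bound on the penalty is in the spirit of the dual estimates of \cite{JMT}.

\subsection{The density of players}
Since the players jump at an infinite rate, their density is reached through equations with finite rates $1/\eps$, as in \cite{B2}. The main difficulty is to bound these densities in $L^2((0,T),H^1)$ uniformly in $\eps$. In \cite{B2} this goes through an auxiliary weak QVI with right-hand side $\Delta m$. The penalized game is then solved by Kakutani's theorem, which calls for a stability result for \eqref{qvi} and a comparison of contact sets. Finally, $\eps$ is sent to $0$ in the coupled system.

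None of these steps is needed here. In the first part we obtain the uniform bound from an energy inequality for an average of translates of $m\sqrt{\phi}$, where $\phi$ is essentially the value function. This is the main new ingredient. Two of its elements are borrowed from other subjects: the average is a geometric series as in Rubio de Francia's iteration \cite{RdF}, and the square root of a positive supersolution is a usual weight in Hardy inequalities \cite{DFP}.

In the second part we send $\eps$ to $0$ with the running cost frozen. We then apply a fixed point theorem once, to the minimizers of a convex functional, so that the dependence of $u$ on the cost never has to be studied. This follows the scheme used in \cite{BDT} for optimal stopping. The functional is a linearized form of the one in the optimal control interpretation of \cite{B2}. The appendix proves the facts on \eqref{qvi} that we use.

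\part{Fokker-Planck equations with finite jump rates}

We fix $T,\nu,k_0>0$, a nonempty finite set $K\subset\Td$, and a nonnegative $m_0\in L^2(\Td)$. We write $Q=(0,T)\times\Td$, $P^*=\partial_t-\nu\Delta$, and
\begin{gather*}
E=L^2((0,T),H^1(\Td)),\qquad H=\{v\in E:\partial_tv\in E'\},\\
W=L^2((0,T),H^2(\Td))\cap H^1((0,T),L^2(\Td)).
\end{gather*}
Here $E'=L^2((0,T),H^{-1}(\Td))$, and $\langle\cdot,\cdot\rangle$ is the pairing of $E'$ with $E$. The norm of $L^2(\Td)$ is denoted by $\|\cdot\|$. Inequalities between functions hold almost everywhere.

We use freely the maximum principle and the $W$ estimate for the heat equation with source in $L^2(Q)$, the embedding $H\subset C([0,T],L^2(\Td))$, and the compactness of $W\subset L^2(Q)$. We also recall that, if $z\in W$ and $z(T)\le0$, then
\begin{equation}\label{pos}
\int_t^T\!\!\int_{\Td}(Pz)\,z^+\ \ge\ \tfrac12\|z^+(t)\|^2\qquad(0\le t\le T).
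\end{equation}

A \emph{chain} is a finite, possibly empty, sequence $w=(\xi_1,\dots,\xi_n)$ of elements of $K$. We write $|w|=n$ and
\[
\tau_{\pm w}v(t,x)=v\big(t,x\pm(\xi_1+\dots+\xi_n)\big).
\]
The finite set of chains with $1\le|w|\le N$ is denoted by $K_N$.

\section{The penalized equation}

Let $N\ge1$. Suppose that the particles perform the chain $w\in K_N$ at a rate $a_w\in L^\infty(Q)$, $a_w\ge0$, and put $a=\sum_w a_w$. Sums over $w$ run over $K_N$. The density of the particles solves
\begin{equation}\label{fp}
P^*m+am=\sum_w\tau_{-w}(a_wm),\qquad m(0)=m_0,
\end{equation}
and the adjoint operator is
\[
Av=Pv+\sum_wa_w(v-\tau_wv).
\]

\begin{Prop}\label{linear}
Equation \eqref{fp} has a unique solution $m\in H$. It is nonnegative, it depends continuously on $m_0\in L^2(\Td)$, and it belongs to $W\cap L^\infty(Q)$ if $m_0$ is smooth. Moreover,
\begin{equation}\label{dual}
\langle Av,m\rangle=\int_{\Td}v(0)\,m_0\qquad\text{for all }v\in H\text{ with }v(T)=0 .
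\end{equation}
\end{Prop}

\begin{proof}
With $\lambda=\|a\|_{L^\infty}$, the equation reads
\[
P^*m+\lambda m=(\lambda-a)m+\sum_w\tau_{-w}(a_wm).
\]
As an operator acting on $m(t)$, the right-hand side preserves positivity and is bounded on $L^2(\Td)$ and on $L^\infty(\Td)$, uniformly in $t$. Picard iteration in Duhamel's formula thus gives a unique solution in $C([0,T],L^2(\Td))$. It is nonnegative, continuous with respect to $m_0$, and bounded if $m_0$ is. Its regularity is that of the heat equation with a source in $L^2(Q)$, and \eqref{dual} is an integration by parts.
\end{proof}

\section{A uniform estimate on the density}

Multiplying \eqref{fp} by $m$ leaves a term which comes from the arriving particles. We control it by a second energy inequality, for an average of translates of $m\sqrt\phi$. The idea is that a jump hardly changes the weights of the average, whereas it lowers $\sqrt\phi$ by a definite amount.

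\begin{Theorem}\label{estimate}
Assume that there are $\phi\in W$ and a constant $L$ such that
\begin{equation}\label{lyap}
1\le\phi\le L,\qquad A\phi\ge k_0\,a .
\end{equation}
Then the solution of \eqref{fp} satisfies $\|m\|_E\le C\|m_0\|$, where $C$ depends only on $\nu$, $T$, $\#K$, $N$, $L$ and $k_0$.
\end{Theorem}

\begin{proof}
By Proposition \ref{linear} we may assume that $m_0$ is smooth. The Gagliardo--Nirenberg inequality $\|\nabla v\|_{L^4}^2\le C\|v\|_{L^\infty}\|D^2v\|_{L^2}$ shows that $W\cap L^\infty(Q)$ is stable under products and under composition with smooth functions. Hence $\psi=\sqrt\phi$ and $m\psi$ belong to this space, and the pointwise computations below hold in $L^2(Q)$.

\emph{Step 1: the average.} Let $\gamma=1+k_0/(4L)$ and $\theta=\gamma^{-1/N}<1$, and define
\[
S=\prod_{\xi\in K}\ \sum_{n\ge0}\theta^n(\tau_{-\xi})^n .
\]
This is a combination of translations with positive weights, whose sum is $(1-\theta)^{-\#K}$. In particular $S$ commutes with derivatives. For $h\ge0$, a shift of the index $n$ gives $S\tau_{-\xi}h\le\theta^{-1}Sh$. Therefore
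\begin{equation}\label{S}
h\le Sh,\qquad S\tau_{-w}h\le\gamma\,Sh\qquad(h\ge0,\ w\in K_N).
\end{equation}
We set
\[
\rho=S(m\psi),\qquad F=S(m\nabla\psi),\qquad G=S\Big(m\frac{|\nabla\psi|^2}{\psi}\Big),\qquad \sigma=S(am).
\]
The Cauchy--Schwarz inequality gives $|F|^2\le\rho\,G$.

\emph{Step 2: the weighted inequality.} Since $\phi=\psi^2$, we have
\[
2\psi A\psi=A\phi+2\nu|\nabla\psi|^2+\sum_wa_w(\psi-\tau_w\psi)^2\ \ge\ k_0a+2\nu|\nabla\psi|^2 .
\]
Put $\kappa=k_0/(4\sqrt L)=(\gamma-1)\sqrt L$. As $\psi\le\sqrt L$, it follows that
\begin{equation}\label{psi}
P\psi+\sum_wa_w(\psi-\gamma\tau_w\psi)\ \ge\ A\psi-\kappa a\ \ge\ \nu\frac{|\nabla\psi|^2}{\psi}+\kappa a .
\end{equation}
On the other hand, the product rule and \eqref{fp} give
\begin{align*}
P^*(m\psi)+2\nu\dv(m\nabla\psi)&=\psi P^*m-mP\psi\\
&=\sum_w\tau_{-w}(a_wm\,\tau_w\psi)-m(P\psi+a\psi).
\end{align*}
We apply $S$ to this identity and use first \eqref{S}, then \eqref{psi}:
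\[
P^*\rho+2\nu\dv F\le-S\Big(m\Big[P\psi+\sum_wa_w(\psi-\gamma\tau_w\psi)\Big]\Big)\le-\nu G-\kappa\sigma .
\]
Multiplying by $\rho\ge0$ and integrating in space, we obtain
\[
\frac12\frac{d}{dt}\|\rho\|^2+\nu\int_{\Td}\big(|\nabla\rho|^2-2\nabla\rho\cdot F+\rho\,G\big)+\kappa\int_{\Td}\rho\,\sigma\le0 .
\]
The first integrand is at least $|\nabla\rho-F|^2\ge0$. Hence
\begin{equation}\label{flux}
\kappa\int_Q\rho\,\sigma\le\frac12\|\rho(0)\|^2\le\frac L2(1-\theta)^{-2\#K}\|m_0\|^2 .
\end{equation}

\emph{Step 3: the energy of $m$.} By \eqref{S} and $\psi\ge1$, we have $0\le m\le\rho$ and
\[
P^*m\le\sum_w\tau_{-w}(a_wm)\le\sum_wS\tau_{-w}(a_wm)\le\gamma\sigma .
\]
Multiplying by $m$ and integrating, we find for every $t$
\[
\frac12\|m(t)\|^2+\nu\int_0^t\|\nabla m\|^2\le\frac12\|m_0\|^2+\gamma\int_Q\rho\,\sigma ,
\]
and \eqref{flux} concludes the proof.
\end{proof}

\part{Mean field games of impulse control}

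The running cost now depends on the density. Let $E_+$ be the set of nonnegative elements of $E$. We make the following assumptions on the cost of jumps $k$ and on the running cost $f:E_+\to L^2(Q)$.
\begin{itemize}
\item[(H1)] For each $\xi\in K$, $k(\cdot,\xi)\in H^2(\Td)$ and $k(\cdot,\xi)\ge k_0$.
\item[(H2)] If $m_n\rightharpoonup m$ weakly in $E$, with $m_n\in E_+$, then $f(m_n)\to f(m)$ in $E'$.
\item[(H3)] There is $\Lambda>0$ such that every $g\in f(E_+)$ satisfies
\begin{equation}\label{g}
g\ge-\Lambda\quad\text{and}\quad\overline u\le\Lambda,\qquad\text{where }P\overline u=g,\ \overline u(T)=0 .
\end{equation}
\end{itemize}

\begin{Rem}
These assumptions follow from those of \cite{B2}. There, $f$ is bounded from below and has bounded range in $L^p(Q)$ with $p>d$, and it is noted that this may be replaced by a uniform upper bound on $\overline u$. We understand that $p\ge2$, which matters only if $d=1$. This is implicit in \cite{B2} and cannot be avoided: for $K=\{0\}$, \eqref{qvi} reads $Pu=g$, so that $u\in W$ forces $g\in L^2(Q)$. Then $p>(d+2)/2$, the heat kernel belongs to $L^{p'}(Q)$, and (H3) holds. The further assumption of \cite{B2} that $\min_\xi k(\cdot,\xi)\in W^{2,\infty}$ is not needed.
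\end{Rem}

Following \cite{B2}, let $H_{ad}=\{v\in H:\ v\le Mv,\ v(T)=0\}$ and
\[
D(m)=\inf_{v\in H_{ad}}\Big\{\langle Pv,m\rangle-\int_{\Td}v(0)\,m_0\Big\}\in[-\infty,0].
\]
The MFG system is
\begin{equation}\label{mfg}
\begin{cases}
\max(Pu-f(m),\;u-Mu)=0\ \text{ in }Q,\qquad u(T)=0;\\[2pt]
D(m)>-\infty;\\[2pt]
\langle P(v-u),m\rangle-\int_{\Td}(v-u)(0)\,m_0\ge0\quad\text{for all }v\in H_{ad};\\[2pt]
\int_Q(Pu-f(m))\,m=0 .
\end{cases}
\end{equation}
A solution is a pair $(u,m)\in(W\cap L^\infty(Q))\times E_+$ which satisfies \eqref{mfg}. The sign of $m$ and the boundedness of $u$ are implicit in \cite{B2}, where $m$ is a density and $u$ is given by the iteration of \cite{BL}. For $u\in W$, the first line is equivalent to the variational form used there, namely $u(T)=0$, $u\le Mu$, and $\int_Q(Pu-f(m))(v-u)\ge0$ for all $v\in E$ with $v\le Mu$.

The last three lines of \eqref{mfg} can be merged into one. For $g\in L^2(Q)$ and $\mu\in E_+$, define the total cost
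\[
\cJ(g,\mu)=\int_Qg\mu-D(\mu)\in(-\infty,+\infty].
\]

\begin{Lemma}\label{gap}
Let $m\in E_+$ and $g=f(m)$, and let $u\in W\cap L^\infty(Q)$ solve \eqref{qvi}. Then
\[
\cJ(g,\mu)\ge\int_{\Td}u(0)\,m_0\qquad\text{for all }\mu\in E_+,
\]
and $(u,m)$ solves \eqref{mfg} if and only if equality holds for $\mu=m$.
\end{Lemma}

\begin{proof}
We write
\[
\cJ(g,\mu)-\int_{\Td}u(0)m_0=\int_Q(g-Pu)\mu+\Big[\langle Pu,\mu\rangle-\int_{\Td}u(0)m_0-D(\mu)\Big].
\]
Both terms are nonnegative, because $Pu\le g$ and $u\in H_{ad}$. For $\mu=m$, the first term vanishes exactly when the last line of \eqref{mfg} holds. The second vanishes exactly when $u$ attains the infimum defining $D(m)$, which is the content of the two middle lines.
\end{proof}

\section{The penalized problem}\label{secpen}

In this section the running cost $g$ is frozen. The cost of a chain $w=(\xi_1,\dots,\xi_n)$ is
\[
c_w(x)=\sum_{i=1}^nk(x+\xi_1+\dots+\xi_{i-1},\xi_i),
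\]
so that $c_w\in H^2(\Td)$ and $c_w\ge k_0|w|$. By induction on $|w|$,
\begin{equation}\label{chain}
v\le Mv\quad\Longrightarrow\quad v\le c_w+\tau_wv\ \text{ for every chain }w .
\end{equation}
For $v\in L^\infty(Q)$ we put $\cM v=\inf_w(c_w+\tau_wv)$, where the infimum runs over all chains, including the empty one. The penalized equation is
\begin{equation}\label{pen}
Pu_\eps+\frac1\eps(u_\eps-\cM u_\eps)=g,\qquad u_\eps(T)=0 .
\end{equation}
We fix $L=1+\Lambda(1+T)$ and an integer $N\ge L/k_0$. If $-\Lambda T\le v\le\Lambda$, then a chain longer than $N$ does worse than the empty one. In this case $\cM v$ is a minimum over the finite set $K_N\cup\{\emptyset\}$.

\begin{Prop}\label{frozen}
There is $R\ge0$ with the following property. For every $g\in L^2(Q)$ satisfying \eqref{g}, there exist a solution $u\in W\cap L^\infty(Q)$ of \eqref{qvi} and $\mu\in E_+$ such that
\[
\|\mu\|_E\le R,\qquad \cJ(g,\mu)\le\int_{\Td}u(0)\,m_0 .
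\]
\end{Prop}

\begin{proof}
By Proposition \ref{qviexist} in the appendix, \eqref{pen} has a solution $u_\eps\in W$ with $-\Lambda(T-t)\le u_\eps\le\Lambda$, and a subsequence converges weakly in $W$ to a bounded solution $u$ of \eqref{qvi}.

Order the set $K_N\cup\{\emptyset\}$, and let $w^*(t,x)$ be its first element which attains the minimum in $\cM u_\eps(t,x)$. Let $m_\eps$ solve \eqref{fp} with the rates $a_w=\eps^{-1}\mathbf 1_{\{w^*=w\}}$, $w\in K_N$. By this choice,
\[
\sum_wa_w(u_\eps-c_w-\tau_wu_\eps)=\frac1\eps(u_\eps-\cM u_\eps),
\]
so \eqref{pen} becomes
\begin{equation}\label{Au}
Au_\eps=g+\sum_wa_wc_w .
\end{equation}
The function $\phi=1+u_\eps+\Lambda(T-t)$ therefore satisfies $1\le\phi\le L$ and
\[
A\phi=g+\Lambda+\sum_wa_wc_w\ge k_0a .
\]
Theorem \ref{estimate} gives $\|m_\eps\|_E\le R$, with $R$ independent of $\eps$ and $g$. Along a further subsequence, $m_\eps$ converges weakly in $E$ to some $\mu\in E_+$ with $\|\mu\|_E\le R$.

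Let $v\in H_{ad}$. Using \eqref{dual} for $v$ together with \eqref{chain}, and then \eqref{dual} for $u_\eps$ together with \eqref{Au}, we get
\[
\int_{\Td}v(0)m_0-\langle Pv,m_\eps\rangle\le\sum_w\int_Qa_wc_wm_\eps=\int_{\Td}u_\eps(0)m_0-\int_Qg\,m_\eps .
\]
The two outer expressions are continuous and affine in $(u_\eps,m_\eps)\in W\times E$, so they pass to the weak limit. Taking the supremum over $v$ yields $-D(\mu)\le\int_{\Td}u(0)m_0-\int_Qg\mu$.
\end{proof}

\section{Existence of a solution of the MFG system}

We use the Kakutani--Fan--Glicksberg theorem \cite{Fan,Gl} in the following form. Let $X$ be a nonempty compact convex subset of a Hausdorff locally convex space. Let $\Gamma$ assign to each point of $X$ a nonempty convex subset of $X$, and assume that the graph of $\Gamma$ is closed. Then $m\in\Gamma(m)$ for some $m\in X$.

\begin{Theorem}\label{existence}
Under {\rm(H1)--(H3)}, the system \eqref{mfg} has a solution $(u,m)\in(W\cap L^\infty(Q))\times E_+$.
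\end{Theorem}

\begin{proof}
Let $X=\{\mu\in E_+:\|\mu\|_E\le R\}$, with $R$ from Proposition \ref{frozen}. For the weak topology of $E$, this convex set is compact and metrizable. For $m\in X$, let $\Gamma(m)$ be the set of minimizers of $\cJ(f(m),\cdot)$ on $X$. The function $-D$ is a supremum of continuous affine functions, so it is convex and weakly lower semicontinuous. Hence $\Gamma(m)$ is nonempty and convex.

Suppose that $m_n\rightharpoonup m$ and $\mu_n\rightharpoonup\mu$ in $X$, with $\mu_n\in\Gamma(m_n)$. By (H2), $\int_Qf(m_n)\mu_n\to\int_Qf(m)\mu$. Thus, for every $\mu'\in X$,
\[
\cJ(f(m),\mu)\le\liminf_n\cJ(f(m_n),\mu_n)\le\lim_n\cJ(f(m_n),\mu')=\cJ(f(m),\mu').
\]
The graph of $\Gamma$ is therefore closed, and there is $m\in X$ with $m\in\Gamma(m)$.

Let $(u,\mu)$ be given by Proposition \ref{frozen} for $g=f(m)$. Since $\mu\in X$,
\[
\cJ(f(m),m)\le\cJ(f(m),\mu)\le\int_{\Td}u(0)\,m_0 .
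\]
By Lemma \ref{gap}, $(u,m)$ solves \eqref{mfg}.
\end{proof}

\section{Uniqueness of the solution of the MFG system}

We call $f$ strictly monotone if $\int_Q(f(m_1)-f(m_2))(m_1-m_2)>0$ for all distinct $m_1,m_2\in E_+$. The following is the monotonicity argument of \cite{LL}, which \cite{B2} also uses.

\begin{Theorem}\label{uniqueness}
If in addition $f$ is strictly monotone, then \eqref{mfg} has exactly one solution.
\end{Theorem}

\begin{proof}
Let $(u_1,m_1)$ and $(u_2,m_2)$ be solutions. By Lemma \ref{gap},
\[
\cJ(f(m_1),m_1)\le\cJ(f(m_1),m_2),\qquad \cJ(f(m_2),m_2)\le\cJ(f(m_2),m_1).
\]
When we add these inequalities, the finite terms $D(m_1)$ and $D(m_2)$ cancel. What remains is $\int_Q(f(m_1)-f(m_2))(m_1-m_2)\le0$, so $m_1=m_2$. Then $u_1=u_2$ by Proposition \ref{qviunique}.
\end{proof}

\appendix

\section{Results on the quasi-variational inequality}

We keep the notation of Section \ref{secpen}. We assume (H1), fix $g\in L^2(Q)$ satisfying \eqref{g}, and put $\underline u=-\Lambda(T-t)$. Then $P\underline u=-\Lambda\le g$, so $\underline u\le\overline u\le\Lambda$. By isolating the first jump of a nonempty chain, we see that every bounded $v$ satisfies
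\begin{equation}\label{dpp}
\cM v=\min\big(v,\;M(\cM v)\big).
\end{equation}

\begin{PropA}\label{qviexist}
For every $\eps>0$, equation \eqref{pen} has a solution $u_\eps\in W$ with $\underline u\le u_\eps\le\overline u$. Along a sequence $\eps\to0$, it converges weakly in $W$ to a bounded solution of \eqref{qvi}.
\end{PropA}

\begin{proof}
\emph{Step 1: existence of $u_\eps$.} Let $I=\{v\in L^\infty(Q):\underline u\le v\le\overline u\}$. For $v\in I$ we have $\underline u\le\cM v\le v$, because $\underline u$ does not depend on $x$. Let $\Phi(v)\in W$ be the solution of
\[
(P+\eps^{-1})\Phi(v)=g+\eps^{-1}\cM v,\qquad\Phi(v)(T)=0 .
\]
The right-hand side lies between $(P+\eps^{-1})\underline u$ and $(P+\eps^{-1})\overline u$, so $\Phi(v)\in I$. As $\cM$ is $1$-Lipschitz in $L^\infty$, the maximum principle shows that $\Phi$ is a contraction of $I$, with constant $1-e^{-T/\eps}$. Its fixed point is $u_\eps$.

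\emph{Step 2: a bound on the penalty.} Let
\[
b_\eps=\eps^{-1}(u_\eps-\cM u_\eps)\ge0,\qquad z_w=u_\eps-c_w-\tau_wu_\eps\quad(w\in K_N).
\]
Then $Pu_\eps=g-b_\eps$ and $\eps b_\eps=\max_wz_w^+$. By \eqref{dpp} and \eqref{chain}, $\cM u_\eps\le c_w+\tau_w\cM u_\eps$, which means that $z_w\le\eps(b_\eps-\tau_wb_\eps)$. Setting $h_w=g-\tau_wg+\nu\Delta c_w\in L^2(Q)$, we obtain
\[
Pz_w=h_w-(b_\eps-\tau_wb_\eps)\le h_w-\eps^{-1}z_w,\qquad z_w(T)=-c_w\le0 .
\]
We multiply by $z_w^+$ and use \eqref{pos} to get $\|z_w^+\|_{L^2(Q)}\le\eps\|h_w\|_{L^2(Q)}$. Hence
\[
\|b_\eps\|_{L^2(Q)}\le\sum_{w\in K_N}\|h_w\|_{L^2(Q)},
\]
and $(u_\eps)$ is bounded in $W$.

\emph{Step 3: the limit.} Along a subsequence, $u_\eps\to u$ weakly in $W$ and strongly in $L^2(Q)$. Thus $u\in I$, $u(T)=0$, and $b_\eps\rightharpoonup g-Pu\ge0$ weakly in $L^2(Q)$. The functions $y_\eps=\cM u_\eps=u_\eps-\eps b_\eps$ converge to $u$ in $L^2(Q)$. Since $M$ is Lipschitz on $L^2(Q)$, also $My_\eps\to Mu$. By \eqref{dpp}, we have $y_\eps\le My_\eps$ and $\int_Qb_\eps(My_\eps-y_\eps)=0$. In the limit, $u\le Mu$ and $\int_Q(g-Pu)(Mu-u)=0$. This proves \eqref{qvi}.
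\end{proof}

The last proof is a version of Laetsch's concavity argument \cite{La}.

\begin{PropA}\label{qviunique}
Problem \eqref{qvi} has at most one solution in $W\cap L^\infty(Q)$.
\end{PropA}

\begin{proof}
Let $u_1$ and $u_2$ be two such solutions, and let $v=(1-\lambda)u_1+\lambda\underline u$ with $0<\lambda<1$. Then $Pv\le g$, $v(T)=0$ and $v\le Mv-\lambda k_0$. Put $z=v-u_2$, $s=\operatorname{ess\,sup}z$ and $\ell=(s-\lambda k_0)^+$. Where $u_2=Mu_2$, we have
\[
z\le Mv-Mu_2-\lambda k_0\le s-\lambda k_0\le\ell .
\]
On $\{z>\ell\}$ we therefore have $Pu_2=g$, and so $Pz\le0$. Applying \eqref{pos} to $z-\ell$ gives $s\le\ell$, which forces $s\le0$. Letting $\lambda\to0$ yields $u_1\le u_2$, and the reverse inequality follows by symmetry.
\end{proof}

\end{document}
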